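\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coroll}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\OO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\begin{document}

\title{Classical spin networks and the melon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $3j$--symbol of three equal spins $j$ is an invariant tensor, and contracting copies of it along a cubic graph gives a number, the amplitude of the graph. In 1979 Amit and Roginsky argued, without proof, that for large $j$ the graphs now called melonic dominate all others. This assertion underlies several solvable large $N$ models without disorder. We prove it, with the optimal exponent and a constant independent of the graph. The reason comes from geometric quantization: an invariant tensor localises on triangles, and a strip of triangles can bend, so it almost never closes up. The argument extends to every compact semisimple group, provided that the relevant coadjoint orbit contains no flat triangle. An example for $SU(3)$ shows that this proviso cannot be dropped.
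\end{abstract}

\section{Introduction}

A classical spin network is a trivalent graph, read as a recipe for contracting invariant tensors. This paper concerns the networks in which every edge carries the same large representation. They are the group-theoretic factors in the Feynman diagrams of a cubic field theory.

Let $V$ be the real irreducible representation of $SO(3)$ of spin $j\geq1$, and let $N=2j+1$ be its dimension. Up to scale there is just one invariant tensor $T\in V\otimes V\otimes V$. It is symmetric for even $j$ and antisymmetric for odd $j$. We scale it so that, in an orthonormal basis,
\begin{equation}\label{e:norm}
\sum_{b,c}T_{abc}T_{a'bc}=\delta_{aa'}.
\end{equation}
Given a connected cubic graph $\Gamma$, possibly with loops and multiple edges, put $T$ at each vertex and contract along the edges. The result is the {\em amplitude} $A(\Gamma)$, well defined up to sign. If $\Gamma$ has $2n$ vertices, then $N^{-n}A(\Gamma)$ is the $3nj$--symbol of $\Gamma$ with all spins equal to $j$.

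The theta graph $\Theta$, two vertices joined by three edges, has amplitude $N$. A {\em bubble} is a pair of vertices joined by exactly two edges. By \eqref{e:norm}, deleting a bubble and joining the two loose ends does not change $|A|$. A graph is {\em melonic} if such deletions reduce it to $\Theta$, so every melonic graph has $|A|=N$.

\begin{theorem}[Melonic dominance]\label{t:main}
There is an absolute constant $C$ such that, for every $j\geq1$ and every connected cubic graph $\Gamma$ which is not melonic,
\[ |A(\Gamma)|\leq C\sqrt N. \]
If in addition $\Gamma$ cannot be reduced to $K_4$ or $K_{3,3}$ by deleting bubbles, then
\[ |A(\Gamma)|\leq C\log N. \]
Both bounds have the best possible order. Indeed, as $j\to\infty$,
\begin{align*}
|A(K_4)|&=2^{5/4}\sqrt{N/\pi}\;\bigl|\cos\bigl(3N\arccos(-\tfrac13)+\tfrac\pi4\bigr)\bigr|+o(\sqrt N),\\
|A(K_{3,3})|&=O(N^{1/3}),\\
|A(\mathrm{cube})|&=\frac{16}{3\pi^2}\log N+O(1).
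\end{align*}
\end{theorem}

Amit and Roginsky \cite{AR} proposed that each non-melonic amplitude is $O(N^{1-\alpha})$ for some $\alpha>0$, on the evidence of particular graphs and numerical work. This is what makes their $\phi^3$ theory solvable at large $N$. It has since been used to remove the random couplings from models of turbulence \cite{MW}, from models of glasses \cite{FH}, and from the supersymmetric Sachdev--Ye--Kitaev model \cite{BLM}. Benedetti and Delporte \cite{BD} pointed out that a proof was missing, and Biggs, Lin and Maldacena \cite{BLM} gave a physical explanation. The sizes of the smallest graphs are also discussed in this literature.

We know of no earlier proof even of $A(\Gamma)=o(N)$. The closest rigorous results are the following. Abdesselam \cite{Ab} proved the general bound $|A(\Gamma)|\leq N^n$. Garoufalidis and van der Veen \cite{GV} showed that each network has an asymptotic expansion, without determining its exponents in general. Costantino and March\'e \cite{CM} found the leading term under non-degeneracy hypotheses, which need not hold when all the spins are equal. The formula for $K_4$ above is a case of the Ponzano--Regge formula, proved by Roberts \cite{R}.

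Our main idea is taken from Roberts' proof. He realises invariant tensors as holomorphic sections which, for large labels, concentrate on the zero set of a moment map, that is, on closed triangles. We use this concentration to compute a probability instead of a stationary phase integral. The size of a cycle in $\Gamma$ is controlled by the chance that a random strip of triangles closes up, and this chance is zero as soon as the strip can bend. The argument is not special to $SO(3)$.

\begin{theorem}[Other groups]\label{t:group}
Let $G$ be a compact connected semisimple Lie group with Weyl group $W$, and let $\lambda$ be a dominant weight such that
\begin{equation}\label{e:noflat}
\lambda+w\lambda+w'\lambda\neq0\qquad\hbox{for all }w,w'\in W.
\end{equation}
For $k$ in an infinite set of positive integers, let $V_k$ be a real representation whose complexification is irreducible of highest weight $k\lambda$. Let $T_k\in V_k^{\otimes3}$ be any symmetric or antisymmetric invariant tensor satisfying \eqref{e:norm}. Then
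\[ \sup_{\Gamma\ \mathrm{not\ melonic}}\frac{|A(\Gamma)|}{\dim V_k}\longrightarrow0\qquad\hbox{as }k\to\infty. \]
Without \eqref{e:noflat} the conclusion can fail.
\end{theorem}

The space of invariant tensors may now have large dimension, and nothing is assumed about the choice of $T_k$ within it. One example is the form $\int\phi_1\phi_2\phi_3$ on spherical harmonics of even degree $k$, on a sphere of any dimension at least two. There $W\lambda=\{\pm e_i\}$, and no three such vectors sum to zero.

Section 2 reduces all graphs to the cube, and section 3 sets up the localisation. Section 4 works out the example in which melonic dominance fails. Section 5 proves Theorem \ref{t:group} and then obtains the sharp rates of Theorem \ref{t:main}. Section 6 returns to the field theory and lists some questions.

We write $X\asymp Y$ when $X/Y$ lies between two positive absolute constants.

\section{Amplitudes and the cube}

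In this section $V$ is any non-trivial real representation of $G$ with irreducible complexification, and $N=\dim V$. The invariant tensor $T$ is symmetric or antisymmetric and satisfies \eqref{e:norm}. Thus each of the three ways of reading $T$ as a map $V\to V\otimes V$ gives an isometry. Tensors are measured in the Euclidean norm.

\subsection{The ladder operator}

Let $T_c$ be the matrix with entries $T_{abc}$. The {\em ladder operator} on $V\otimes V=\End V$ is
\[ \Lambda=\sum_cT_c\otimes T_c,\qquad\Lambda(X)=\sum_cT_cXT_c^t. \]
It is symmetric and $G$--equivariant. It is the composite of an isometry $V^{\otimes2}\to V^{\otimes3}$ and the adjoint of another, so its eigenvalues lie in $[-1,1]$. By \eqref{e:norm} we have $\Lambda(1)=1$ and $\tr\Lambda^2=N$. The cube is a closed ladder with four rungs, so
\[ Q:=|A(\mathrm{cube})|=\tr\Lambda^4\leq N. \]

For a set $X$ of vertices of $\Gamma$, let $T_X$ be the tensor obtained by contracting the edges inside $X$. It has one leg for each edge leaving $X$. If $Z$ is an induced cycle of length $n$, the entries of $T_Z$ are $\pm\tr(T_{c_1}\cdots T_{c_n})$. Hence, using Cauchy--Schwarz when $n=3$,
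\begin{equation}\label{e:cycle}
\|T_Z\|^2=\tr\Lambda^n\leq\begin{cases}Q&\hbox{if }n\geq4,\\ \sqrt{NQ}&\hbox{if }n=3.\end{cases}
\end{equation}

\subsection{Sweeping across a graph}

Call $\Gamma$ {\em prime} if it cannot be disconnected by cutting one or two edges. In this subsection $\Gamma$ is prime and different from $\Theta$. It is then a simple graph with no cut vertex. The next lemma is in the spirit of the bounds of Mingo and Speicher \cite{MS} for graphs of matrices.

\begin{lemma}\label{l:sweep}
Let $X,Y$ be disjoint non-empty sets of vertices, each with connected complement. Then $|A(\Gamma)|\leq\|T_X\|\,\|T_Y\|$.
\end{lemma}

\begin{proof}
Collapse $X$ to a vertex $s$ and $Y$ to a vertex $t$, and add an edge $st$. The new graph has no cut vertex. By a theorem of Lempel, Even and Cederbaum \cite{LEC}, the vertices of such a graph can be ordered, with $s$ first and $t$ last, so that every other vertex has both an earlier and a later neighbour.

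Enlarge $X$ one vertex at a time in this order. Each step applies to the current tensor either an isometry $V\to V\otimes V$ on one leg, or the adjoint of such an isometry on two legs. The norm therefore never increases. When only $Y$ is left, $A(\Gamma)$ is the inner product of the current tensor with $T_Y$.
\end{proof}

We want to take cycles for $X$ and $Y$. The two facts needed are classical (see \cite{TT} for the first), and have short proofs for cubic graphs.

\begin{lemma}\label{l:cycles}
{\rm(a)} Let $H$ be a non-empty connected set of vertices whose complement contains a cycle. Then some induced cycle disjoint from $H$ has connected complement.

{\rm(b)} Unless $\Gamma$ is $K_4$ or $K_{3,3}$, it contains two disjoint cycles.
\end{lemma}

\begin{proof}
(a) Choose an induced cycle $Z$ disjoint from $H$ so that the component $D$ of $\Gamma-Z$ containing $H$ is as large as possible. Suppose there is another component $D'$. Each vertex of $Z$ has exactly one neighbour outside $Z$. So there are distinct vertices $b,b',u$ of $Z$, with $b,b'$ adjacent to $D'$ and $u$ adjacent to $D$. The arc of $Z$ from $b$ to $b'$ avoiding $u$, together with a path through $D'$, is a cycle disjoint from $D\cup\{u\}$. Its vertex set contains an induced cycle, contradicting the choice of $Z$.

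(b) Suppose there are no two disjoint cycles. Let $\Gamma$ have $v$ vertices, and let $Z$ be a shortest cycle, of length $n$. Then $\Gamma-Z$ is a forest with $v-n$ vertices and $3v/2-2n$ edges, so $v\leq2n-2$. If $n\geq5$, the $n$ outside neighbours of $Z$ are distinct, by minimality of $n$, which gives the contradiction $v\geq2n$. So either $v=4$, or $v=6$ and there is no triangle.
\end{proof}

\begin{prop}\label{p:prime}
If $\Gamma$ is prime and is not $\Theta$, then $|A(\Gamma)|\leq N^{3/4}Q^{1/4}$. If it is not $K_4$ or $K_{3,3}$ either, then $|A(\Gamma)|\leq\max(Q,\tr\Lambda^3)$.
\end{prop}

\begin{proof}
For the first bound let $Y$ be a single vertex, so that $\|T_Y\|=\sqrt N$, and let $X$ be the cycle given by Lemma \ref{l:cycles}(a) with $H=Y$. For the second, start with two disjoint cycles. Apply Lemma \ref{l:cycles}(a) with $H$ equal to one of them to get $X$, and then with $H=X$ to get $Y$. In both cases Lemma \ref{l:sweep} and \eqref{e:cycle} give the result.
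\end{proof}

\subsection{Graphs which are not prime}

\begin{lemma}\label{l:sum}
Every connected cubic graph has $|A(\Gamma)|\leq N$. If $\Gamma$ has no bubble and is not prime, then either $A(\Gamma)=0$, or
\[ |A(\Gamma)|\leq|A(\Gamma')|\,|A(\Gamma'')|/N \]
for two prime graphs $\Gamma',\Gamma''$ different from $\Theta$.
\end{lemma}

\begin{proof}
If $\Gamma$ has a bridge, each side of it gives an invariant vector of $V$, so $A(\Gamma)=0$. Assume there is no bridge. If exactly two edges leave a set $X$, let $\Gamma_X$ be the graph on $X$ in which the two loose ends are joined. By Schur's lemma $T_X$ is a scalar matrix, so
\[ |A(\Gamma)|=|A(\Gamma_X)|\,|A(\Gamma_{X^c})|/N. \]
The first claim follows by induction from Proposition \ref{p:prime}.

Now choose $Y\subseteq X$ minimal among the sets with two outgoing edges. Then $\Gamma_Y$ is prime, and it is $\Theta$ only if $Y$ is a bubble. The product formula and the first claim give $|A(\Gamma_X)|\leq|A(\Gamma_Y)|$. The same applies to $X^c$.
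\end{proof}

Deleting bubbles and combining the last two results gives the following.

\begin{coroll}\label{c:cube}
Every non-melonic graph satisfies $|A(\Gamma)|/N\leq(Q/N)^{1/4}$.
\end{coroll}

So melonic dominance is equivalent to the single statement $Q=o(N)$. The cube plays the part that the $4$--cycle plays for quasi-random graphs \cite{CGW}.

\subsection{The picture behind the proof}

Nothing in this subsection is used in the proofs. Following Wigner \cite{W}, think of a vertex as an equilateral triangle of angular momentum vectors in $\mathbb R^3$, and of an edge as a hinge joining two triangles at a uniformly random angle. A path in $\Gamma$ is then a random strip of triangles. To close the path into a cycle with one more vertex, the two end vectors of the strip must meet at exactly the angle of an equilateral triangle. Turning the hinges varies that angle, so this has probability zero. If the triangles were degenerate, turning the hinges would do nothing. Condition \eqref{e:noflat} excludes this.

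\section{Geometric quantization}

\subsection{Toeplitz operators}

Let $V=V_k$ be as in Theorem \ref{t:group}, but now complexified. For the moment we assume only that $\lambda\neq0$. Identify $\g$ with its dual by an invariant inner product, and give the orbit $\OO\subset\g$ of $\lambda$ its invariant probability measure. By the Borel--Weil theorem, $V$ is the space of holomorphic sections of the $k$th power of a line bundle on $\OO$.

For $x=g\lambda$, let $P_x$ be the orthogonal projection onto the image under $g$ of the highest weight line. A continuous function $f$ on $\OO^m$ has the Toeplitz operator
\[ \Op(f)=N^m\int_{\OO^m}f(x_1,\ldots,x_m)\,P_{x_1}\otimes\cdots\otimes P_{x_m}\ \in\End(V^{\otimes m}). \]
We use four standard facts, for which see \cite{BMS}, and \cite{Tu} for the last.
\begin{enumerate}
\item[(T1)] $\Op$ is positive and equivariant, $\Op(1)=1$, and $N^{-m}\tr\Op(f)=\int f$.
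\item[(T2)] $\Op$ maps onto $\End(V^{\otimes m})$.
\item[(T3)] $\Op(f)\Op(g)-\Op(fg)\to0$ in operator norm as $k\to\infty$.
\item[(T4)] For $\xi\in\g$, the operator $\Op(\lan\,\cdot\,,\xi\ran)$ on $V$ differs by $O(1/k)$ in operator norm from $(ik)^{-1}$ times the action of $\xi$.
\end{enumerate}
Fact (T3) is usually stated for smooth functions, and extends to continuous ones by (T1). By (T3) and (T4),
\begin{equation}\label{e:cas}
\Op(|x_1+\cdots+x_m|^2)=k^{-2}\,\mathrm{Cas}+o(1)
\end{equation}
in operator norm, where $\mathrm{Cas}$ is the Casimir operator of the diagonal action. It vanishes on invariant vectors, and equals $k^2|\lambda|^2+O(k)$ on any copy of $V$.

\subsection{Localisation on triangles}

We will cut $T$ into pieces which are neither real nor symmetric. So let $S\in V^{\otimes3}$ be any complex invariant tensor, and put $|S|=\|S\|/\sqrt N$. If $|S|=1$, Schur's lemma shows that the matrices $S_c=(S_{abc})_{a,b}$ are orthonormal and that
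\begin{equation}\label{e:unital}
\sum_cS_cS_c^*=\sum_cS_c^*S_c=1.
\end{equation}
Such a tensor defines a $G$--invariant probability measure on $\OO^3$ by
\[ \int f\,d\nu_S=N^{-1}\lan\Op(f)S,S\ran. \]
By \eqref{e:cas}, every weak limit of these measures as $k\to\infty$ is supported on the zero set of the moment map,
\[ \{(x,y,z)\in\OO^3:\ x+y+z=0\}. \]
This is the localisation on triangles used in \cite{R}. Call a triangle {\em flat} if $[x,y]=0$. A flat triangle can be conjugated into the Cartan subalgebra, which meets $\OO$ in $W\lambda$. So \eqref{e:noflat} says exactly that there are no flat triangles.

\subsection{Gluing triangles}

Define
\begin{equation}\label{e:q}
q(S)=N^{-1}\sum_{a,b,c,d}\bigl|\tr(S_aS_b^*S_cS_d^*)\bigr|^2,
\end{equation}
so that $q(T)=Q/N$.

\begin{lemma}\label{l:glue}
We have $q(S)\leq|S|^8$. Suppose that $S=S^{(k)}$ is a sequence with $|S|=1$ and $\nu_S\to\nu$. Let $x,y,x',y'$ be the Markov chain on $\OO$ in which each of the pairs $(x,y)$, $(x',y)$, $(x',y')$ has the law of the first two coordinates of $\nu$. Then
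\[ \limsup_{k\to\infty}q(S)\leq\mathrm{Prob}\{\,|x+y'|=|\lambda|\,\}. \]
\end{lemma}

\begin{proof}
Let $|S|=1$, and regard matrices as vectors of $V\otimes V$. Let $\Pi$ be the orthogonal projection onto the span of the $S_d$, which is a copy of $V$. Let
\[ \rho=N^{-1}\sum_{a,b,c}\lan\,\cdot\,,S_aS_b^*S_c\ran\,S_aS_b^*S_c. \]
This operator is positive, and has trace one by \eqref{e:unital}. Since $q(S)=\tr(\rho\Pi)$, the first claim follows by homogeneity.

Next we find the classical limit of $\rho$. Define an equivariant operator on $\End V$ by $L(B)=\sum_cS_cB^tS_c^*$. Since $(B'\otimes B)M=B'MB^t$ for a matrix $M$, we have
\begin{align}
\lan(B'\otimes B\otimes1)S,S\ran&=\tr\bigl(B'L(B)\bigr),\label{e:one}\\
N\tr\bigl(\rho\,(B'\otimes B)\bigr)&=\tr\bigl(B'\,LL^*L(B)\bigr).\label{e:three}
\end{align}
Let $K$ be the equivariant operator on $L^2(\OO)$ given by the conditional expectation $(Kg)(x)=\mathrm E_\nu[\,g(y)\mid x\,]$.

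Fix an isotypic component $H$ of $L^2(\OO)$; it is finite-dimensional. By (T2), $\Op$ maps $H$ onto the corresponding component of $\End V$, which is preserved by $L$ and $L^*$. By (T1) and (T3), this map is asymptotically unitary for the inner product $N^{-1}\tr(B'^*B)$. If we use it to transport $L$ to $H$, then \eqref{e:one} says that $L\to K$ on $H$. Hence $LL^*L\to KK^*K$ on $H$.

Let $\sigma$ be the law of $(x,y')$. By \eqref{e:three} we get
\begin{equation}\label{e:limit}
\tr\bigl(\rho\Op(f)\bigr)\longrightarrow\int f\,d\sigma
\end{equation}
when $f$ is a product of two isotypic functions. By density, this holds for every continuous $f$ on $\OO^2$.

Finally put $F(x,y)=|x+y|^2-|\lambda|^2$. By \eqref{e:cas}, $\Op(F)\Pi\to0$ in operator norm. Let $0\leq\varphi\leq1$ be continuous and equal to $1$ near $\{F=0\}$. Then $1-\varphi$ is a continuous multiple of $F$, so $\Op(\varphi)\Pi-\Pi\to0$ by (T3). Therefore
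\[ \tr(\rho\Pi)=\tr\bigl(\rho\Op(\varphi)\Pi\Op(\varphi)\bigr)+o(1)\leq\tr\bigl(\rho\Op(\varphi^2)\bigr)+o(1). \]
Apply \eqref{e:limit}, and let $\varphi$ decrease to the indicator function of $\{F=0\}$.
\end{proof}

\section{A cautionary example}

Before using Lemma \ref{l:glue}, we show what a flat triangle can do. This proves the last sentence of Theorem \ref{t:group}.

\begin{lemma}\label{l:lower}
For unit vectors $v_1,v_2,v_3$ in the complexification of $V$, we have $Q\geq N|T(v_1,v_2,v_3)|^8$.
\end{lemma}

\begin{proof}
Let $P$ and $P'$ be the orthogonal projections onto $\bar v_1$ and $v_2$. In the Hilbert--Schmidt norm,
\[ \|\Lambda(P')\|\geq\tr\bigl(P\Lambda(P')\bigr)=\sum_c|v_1^tT_cv_2|^2\geq|T(v_1,v_2,v_3)|^2. \]
Consider the operator $M=N\int_G\lan\,\cdot\,,gP'g^{-1}\ran\,gP'g^{-1}\,dg$ on $\End V$. It satisfies $0\leq M\leq1$, because
\[ N\int_G|\lan Xgv_2,gv_2\ran|^2\,dg\leq N\int_G\|Xgv_2\|^2\,dg=\|X\|^2. \]
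Hence $Q\geq\tr(\Lambda^4M)=N\|\Lambda^2(P')\|^2\geq N\|\Lambda(P')\|^4$.
\end{proof}

\begin{prop}
Let $G=SU(3)$, and let $\lambda$ be the highest root. There are tensors $T_k$ as in Theorem \ref{t:group} for which $Q/N$ stays bounded away from zero.
\end{prop}

\begin{proof}
The representation $V_k$ is the top component of $\g^{\otimes k}$, and $N=(k+1)^3$. Put $\tau(X,Y,Z)=\tr(XYZ)$. On $\g$, the complex conjugate of $\tau(X,Y,Z)$ is $-\tau(Z,Y,X)$. So the restriction $T'$ of $\re(\tau^{\otimes k})$ to $V_k$ is symmetric for even $k$ and antisymmetric for odd $k$. Extended complex-linearly, it takes the value $\frac12$ on the unit vectors $E_{12}^{\otimes k}$, $E_{23}^{\otimes k}$, $E_{31}^{\otimes k}$. (The three roots involved form a flat triangle.) By Lemma \ref{l:lower}, it is enough to show that $\|T'\|^2=O(N)$.

The unit vectors in the highest weight orbit are $(xy^*)^{\otimes k}$, where $x,y$ is an orthonormal pair in $\mathbb C^3$. By Schur orthogonality, with three independent uniformly random such pairs,
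\[ \|T'\|^2\leq N^3\,\mathrm E\,\bigl|(y_1^*x_2)(y_2^*x_3)(y_3^*x_1)\bigr|^{2k}
=\frac{N^3}{(k+1)^3}\,\mathrm E\prod_{i<l}\bigl(1-|x_i^*x_l|^2\bigr)^k. \]
The second step averages each $y_i$ over the unit sphere of $x_i^\perp\cong\mathbb C^2$. The last integrand localises on the orthonormal frames, which are cut out transversally by six real equations. By Laplace's method its expectation is $O(k^{-3})=O(1/N)$.
\end{proof}

\section{Asymptotics of amplitudes}

\subsection{Bending}

By the {\em shape} of a pair in $\OO^2$ we mean its $G$--orbit.

\begin{lemma}\label{l:bend}
Let $x_0,y_0\in\OO$ with $[x_0,y_0]\neq0$. Then $(x_0,y_0)$ has an invariant neighbourhood $U$ in $\OO^2$ with the following property. If the first two coordinates of $\nu$ lie in $U$ almost surely, then the probability in Lemma \ref{l:glue} is zero.
\end{lemma}

\begin{proof}
Condition on the middle pair $(x',y)$ and on the shapes of $(x,y)$ and $(x',y')$. The points making a given shape with $y$ form one orbit of the stabiliser $G_y$, and $\nu$ is invariant. So under this conditioning
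\[ x=gx_1,\qquad y'=hy_1, \]
where $x_1,y_1$ are fixed, and $g\in G_y$ and $h\in G_{x'}$ are independent and Haar distributed.

After an overall rotation, and a suitable choice of $x_1$ and $y_1$, the points $x',x_1$ are close to $x_0$ and the points $y,y_1$ are close to $y_0$. They can be made as close as we like by shrinking $U$, because nearby points of $\OO$ differ by an element of $G$ near the identity.

The stabilisers are connected, and $\lan gx_1,hy_1\ran$ is a real-analytic function on $G_y\times G_{x'}$. Take $g=\exp(sy)$ and $h=\exp(tx')$. The mixed derivative at $s=t=0$ is
\[ \lan[y,x_1],[x',y_1]\ran. \]
This is close to $-|[x_0,y_0]|^2$, and so is non-zero when $U$ is small. The function is therefore not constant, and its level sets have measure zero. Since $|x+y'|^2=2|\lambda|^2+2\lan x,y'\ran$, the lemma follows.
\end{proof}

\subsection{Cutting the tensor into pieces}

Lemma \ref{l:bend} deals with triangles of nearly equal shape, while $T$ may be a superposition of many shapes. To separate them we use the Cauchy--Schwarz argument familiar from Gowers' uniformity norms \cite{Go}.

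\begin{lemma}\label{l:norm}
The function $q^{1/8}$ is subadditive.
\end{lemma}

\begin{proof}
Place eight tensors $S^\epsilon$ at the vertices $\epsilon\in\{0,1\}^3$ of the cube, conjugating those at odd vertices. Let the edges in the $i$th direction contract the $i$th legs, and divide by $N$. This defines a multi-additive form $q(\{S^\epsilon\})$, which equals \eqref{e:q} when all eight tensors are $S$.

Cutting the four edges in one direction writes the form as a hermitian pairing of two squares. By Cauchy--Schwarz, its modulus is at most the geometric mean of the two forms obtained by doubling each square. Doing this in each of the three directions gives
\[ |q(\{S^\epsilon\})|\leq\prod_\epsilon q(S^\epsilon)^{1/8}. \]
Now expand $q(S+S')$ and apply this to each term.
\end{proof}

\subsection{Proof of Theorem \ref{t:group}}

By Corollary \ref{c:cube}, we must show that $q(T_k)\to0$. We may pass to a subsequence along which $\nu_{T_k}$ converges to a measure $\nu$. It is supported on the compact set of triangles, and none of these is flat.

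Choose an invariant continuous partition of unity $\chi_0+\cdots+\chi_r=1$ on $\OO^2$ such that $\chi_0$ vanishes on the first two coordinates of every triangle, and each other $\chi_i$ is supported in a neighbourhood given by Lemma \ref{l:bend}. Regard the $\chi_i$ as functions on $\OO^3$, and put
\[ S^i=\Op(\chi_i)T_k. \]
These are invariant tensors with sum $T_k$. By (T3),
\[ N^{-1}\lan\Op(f)S^i,S^i\ran\longrightarrow\int f\chi_i^2\,d\nu. \]

If $\int\chi_i^2\,d\nu=0$, as happens for $i=0$, then $q(S^i)\leq|S^i|^8\to0$. Otherwise the measures of $S^i/|S^i|$ converge to a multiple of $\chi_i^2\nu$, and Lemmas \ref{l:glue} and \ref{l:bend} show that $q(S^i)\to0$. By Lemma \ref{l:norm}, $q(T_k)\to0$. \qed

\subsection{A family of $6j$--symbols}

We return to $SO(3)$. Theorem \ref{t:group} already gives $A(\Gamma)=o(N)$ uniformly over non-melonic graphs. For the sharp rate we need the spectrum of $\Lambda$.

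The space $\End V$ contains each spin $\ell=0,\ldots,N-1$ once. Let $R_\ell$ be the eigenvalue of $\Lambda$ on spin $\ell$. Up to sign it is $N$ times the $6j$--symbol with one spin $\ell$ and five spins $j$. It satisfies a well-known recurrence, which we derive in order to fix the signs.

\begin{lemma}
Put $a_\ell=\ell(N^2-\ell^2)$. Then $R_0=1$, and for $0\leq\ell\leq N-1$,
\begin{equation}\label{e:rec}
a_{\ell+1}R_{\ell+1}+a_\ell R_{\ell-1}=(2\ell+1)\bigl(\tfrac12(N^2-1)-\ell(\ell+1)\bigr)R_\ell.
\end{equation}
\end{lemma}

\begin{proof}
Let $J_1,J_2,J_3$ be the hermitian spin matrices, so that $\sum J_i^2=\kappa:=(N^2-1)/4$. A matrix $X$ of spin $\ell$ satisfies $\sum J_iXJ_i=(\kappa-\frac12\ell(\ell+1))X$. The matrices $T_c$ have spin $j$, so
\begin{equation}\label{e:ward}
\sum_iJ_i\Lambda(J_iX)=\tfrac12\kappa\,\Lambda(X).
\end{equation}

Let $E_m$ be the projection onto spin $m$. For $X$ of spin $\ell$, Schur's lemma gives $\sum J_iE_m(J_iX)=w_{\ell m}X$, with $w_{\ell m}=0$ if $|\ell-m|>1$. Clearly $\sum_mw_{\ell m}=\kappa$. Taking traces shows that $(2\ell+1)w_{\ell m}$ is symmetric in $\ell$ and $m$.

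Transposition acts on spin $\ell$ by $(-1)^\ell$. Hence $E_\ell(J_iX)=\frac12[J_i,X]$, which gives $w_{\ell\ell}=\frac14\ell(\ell+1)$. By induction on $\ell$, these three properties force $4(2\ell+1)w_{\ell,\ell+1}=a_{\ell+1}$. Substituting in \eqref{e:ward} gives \eqref{e:rec}.
\end{proof}

Introduce the notation
\[ p_\ell=\sqrt{2\ell+1}\,R_\ell,\qquad t_\ell=\frac{\ell+\frac12}{N},\qquad m_\ell=N\Bigl(\frac{\sqrt3}2-t_\ell\Bigr). \]
A tetrahedron with five edges of length $1$ and one of length $2t$ exists when $t\leq\sqrt3/2$. Its dihedral angle $\theta(t)$ at the special edge satisfies
\[ 2h\cos\theta=1-2t^2,\qquad h\sin\theta=(\tfrac34-t^2)^{1/2},\qquad\hbox{where }h=1-t^2. \]
The angle increases from $\pi/3$ to $\pi$, with
\begin{equation}\label{e:theta}
\theta-\pi/3\asymp t^2,\qquad\pi-\theta\asymp(\tfrac{\sqrt3}2-t)^{1/2}.
\end{equation}
For $m_\ell>0$, put
\[ \Phi_\ell=N\int_0^{t_\ell}\theta(t)\,dt,\qquad u_\ell=(\tfrac34-t_\ell^2)^{-1/4}e^{i\Phi_\ell}, \]
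so that $|u_\ell|\asymp(N/m_\ell)^{1/4}$. Take $N$ large, and let $\ell_0$ be the largest index with $m_{\ell_0}\geq N^{1/3}$.

The next lemma is a form of the Ponzano--Regge formula for this family, with estimates that hold up to both ends of the range. The approach through the recurrence goes back to Schulten and Gordon \cite{SG}.

\begin{lemma}\label{l:wkb}
{\rm(a)} For $0\leq\ell\leq\ell_0$ we have $p_\ell=\re(\gamma_\ell u_\ell)$, where $\gamma_\ell=O(1)$ and, for $\ell<\ell_0$,
\[ \gamma_{\ell+1}-\gamma_\ell=O\bigl((\ell+1)^{-2}+N^{1/2}m_\ell^{-5/2}\bigr). \]

{\rm(b)} We have $\max_{\ell\geq\ell_0}|p_\ell|=O(N^{1/6})$ and $\sum_{\ell\geq\ell_0}|p_\ell|=O(N^{1/2})$.
\end{lemma}

\begin{proof}
(a) For $\ell\geq1$, the recurrence reads $\alpha_{\ell+1}p_{\ell+1}+\alpha_\ell p_{\ell-1}=\beta_\ell p_\ell$, with
\[ \alpha_\ell=h(\ell/N)\bigl(1-\tfrac1{4\ell^2}\bigr)^{-1/2},\qquad\beta_\ell=1-2t_\ell^2-\tfrac1{2N^2}. \]
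Write $B=|u|$, and let primes denote derivatives in $\ell$. For $r=1,2$, both $B^{(r)}/B$ and $\theta^{(r)}$ are $O(m_\ell^{-r})$. By Taylor's formula, for $1\leq\ell<\ell_0$,
\[ \frac{\alpha_{\ell+1}u_{\ell+1}+\alpha_\ell u_{\ell-1}}{u_\ell}=2h\cos\theta+i\,\frac{(B^2h\sin\theta)'}{B^2}+O(\ell^{-2}+m_\ell^{-2}). \]
Since $B^2h\sin\theta=1$, the error $e_\ell=\alpha_{\ell+1}u_{\ell+1}+\alpha_\ell u_{\ell-1}-\beta_\ell u_\ell$ satisfies
\begin{equation}\label{e:err}
|e_\ell u_\ell|=O\bigl((\ell^{-2}+m_\ell^{-2})(N/m_\ell)^{1/2}\bigr)=O\bigl(\ell^{-2}+N^{1/2}m_\ell^{-5/2}\bigr).
\end{equation}
The sum of these bounds over $\ell<\ell_0$ is $O(1)$.

Now vary the constants. For $1\leq\ell\leq\ell_0$, set
\[ z_\ell=\alpha_\ell(p_\ell\bar u_{\ell-1}-p_{\ell-1}\bar u_\ell),\qquad\omega_\ell=\alpha_\ell\im(u_\ell\bar u_{\ell-1}),\qquad\gamma_\ell=\frac{z_\ell}{i\omega_\ell}. \]
Here $\omega_\ell\asymp1$, again because $B^2h\sin\theta=1$. Direct substitution gives
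\begin{equation}\label{e:two}
p_\ell=\re(\gamma_\ell u_\ell),\qquad p_{\ell-1}=\re(\gamma_\ell u_{\ell-1}),
\end{equation}
as well as $z_{\ell+1}-z_\ell=-p_\ell\bar e_\ell$ and $\omega_{\ell+1}-\omega_\ell=\im(e_\ell\bar u_\ell)$. Hence
\[ \gamma_{\ell+1}-\gamma_\ell=O\bigl(|e_\ell u_\ell|\,|\gamma_\ell|\bigr). \]
Since $p_0=1$ and $p_1=\sqrt3/2$, we have $\gamma_1=O(1)$. Part (a) now follows from \eqref{e:err}, with $\gamma_0=\gamma_1$.

(b) Put $r_\ell=(-1)^\ell R_\ell$ and $d_\ell=a_\ell(r_{\ell-1}-r_\ell)$. Then $d_N=0$, and \eqref{e:rec} becomes
\begin{equation}\label{e:turn}
d_\ell-d_{\ell+1}=v_\ell r_\ell,\qquad v_\ell=(2\ell+1)\bigl(1-2Nm_\ell(t_\ell+\tfrac{\sqrt3}2)\bigr).
\end{equation}
At $\ell=\ell_0$ we have $|u_\ell|\asymp N^{1/6}$, and $u_\ell/u_{\ell-1}=-1+O(N^{-1/3})$ by \eqref{e:theta}. So \eqref{e:two} shows that
\[ M_\ell=N^{1/3}|r_\ell|+N^{-7/3}|d_\ell| \]
is $O(1)$ at $\ell=\ell_0$.

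Let $\ell_1$ be the first index with $m_{\ell_1}\leq-N^{1/3}$. Between $\ell_0$ and $\ell_1$ we have $a_\ell\asymp N^3$ and $v_\ell=O(N^{7/3})$, so $M_{\ell+1}\leq(1+O(N^{-1/3}))M_\ell$. There are $O(N^{1/3})$ steps. Hence $M_\ell=O(1)$ throughout this range, which gives both required bounds there.

For $\ell\geq\ell_1$, the coefficient $v_\ell$ is at least a positive constant times $N^{7/3}$. Descending induction from $d_N=0$ in \eqref{e:turn} shows that all $r_\ell$ and $d_\ell$ in this range have the same sign, and that $|r_\ell|$ is non-increasing. Moreover
\[ \sum_{\ell\geq\ell_1}v_\ell|r_\ell|=|d_{\ell_1}|=O(N^{7/3}). \]
So $\max|r_\ell|=O(N^{-1/3})$ and $\sum|r_\ell|=O(1)$ over this range. Since $|p_\ell|\leq\sqrt{2N}\,|r_\ell|$, part (b) follows.
\end{proof}

\subsection{The three small graphs}

We use the Kusmin--Landau inequality \cite[Theorem 2.1]{GK}. It says that if $\phi'$ is monotone on an interval, and stays at distance at least $\delta$ from $2\pi\mathbb Z$, then the sum of $e^{i\phi(\ell)}$ over the interval is $O(1/\delta)$. By partial summation, weights may be inserted at the cost of their maximum plus their total variation.

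Divide $0\leq\ell\leq j$ into dyadic {\em left blocks}, on which $\ell+1\asymp M$. Divide $j<\ell\leq\ell_0$ into dyadic {\em right blocks}, on which $m_\ell\asymp M$. In the right blocks $M$ is at least of order $N^{1/3}$. By Lemma \ref{l:wkb}(a), the sequence $\gamma_\ell$ has total variation $O(1)$, and
\begin{equation}\label{e:gamma}
\gamma_\ell=\gamma_j+O\bigl((\ell+1)^{-1}+N^{1/2}m_\ell^{-3/2}\bigr).
\end{equation}

\medskip
{\em The tetrahedron.} By definition, $|A(K_4)|$ is $N^2$ times the absolute value of the $6j$--symbol with all spins $j$. For this symbol, Theorem 1 of \cite{R}, applied to the regular tetrahedron, gives the absolute value
\[ (\sqrt2\,\pi j^3)^{-1/2}\Bigl(\bigl|\cos\bigl(3N\arccos(-\tfrac13)+\tfrac\pi4\bigr)\bigr|+o(1)\Bigr). \]
This is the first formula in Theorem \ref{t:main}. The cosine does not tend to zero, because $\arccos(-\frac13)/\pi$ is irrational.

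The tensor $\tr(T_aT_bT_c)$ of a triangle is invariant, so it is a multiple of $T$. Pairing it with $T$ shows that the multiple is $\pm A(K_4)/N$. Hence
\begin{equation}\label{e:tri}
\tr\Lambda^3=A(K_4)^2/N=O(1).
\end{equation}

\medskip
{\em The cube.} We first find $|\gamma_j|$ from the identity $\sum p_\ell^2=\tr\Lambda^2=N$. The terms with $\ell>\ell_0$ contribute $O(N^{2/3})$, by Lemma \ref{l:wkb}(b). For the others write
\[ p_\ell^2=\tfrac12|\gamma_\ell u_\ell|^2+\tfrac12\re(\gamma_\ell^2u_\ell^2). \]
By \eqref{e:theta} and the Kusmin--Landau inequality, the oscillating term contributes $O(1)$ on each left block and $O(N/M)$ on each right block. Using \eqref{e:gamma},
\[ N=\tfrac12|\gamma_j|^2N\int_0^{\sqrt3/2}\frac{dt}{\sqrt{\frac34-t^2}}+O(N^{2/3}). \]
Thus $|\gamma_j|^2=4/\pi+O(N^{-1/3})$.

Now $Q=\sum p_\ell^4/(2\ell+1)$. The terms with $\ell>\ell_0$ contribute $O(1)$. For the others, $p_\ell^4$ is $\frac38|\gamma_\ell u_\ell|^4$ plus terms with phases $\pm2\Phi_\ell$ and $\pm4\Phi_\ell$. On any block, each of these terms divided by $2\ell+1$ has size $O(1/M)$.

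Fix a small $\varepsilon>0$. The boundedly many blocks with $M\geq\varepsilon N$ contribute $O(1)$ in all. On the remaining left blocks, $2\theta$ and $4\theta$ stay away from $2\pi\mathbb Z$, so the oscillating terms contribute $O(1/M)$. On the remaining right blocks they contribute $O(N^{1/2}M^{-3/2})$, by \eqref{e:theta}. Both bounds sum to $O(1)$. So does the error from \eqref{e:gamma}. Therefore
\[ Q=\frac38|\gamma_j|^4\cdot\frac12\int_{t_0}^{t_{\ell_0}}\frac{dt}{t(\frac34-t^2)}+O(1). \]
The integrand has the primitive $\frac43\log t-\frac23\log(\frac34-t^2)$. Since $t_0\asymp N^{-1}$ and $\frac34-t_{\ell_0}^2\asymp N^{-2/3}$, the integral is $\frac{16}9\log N+O(1)$. This gives
\begin{equation}\label{e:Q}
Q=\frac{16}{3\pi^2}\log N+O(1).
\end{equation}

\medskip
{\em The graph $K_{3,3}$.} This is a ladder with three rungs, closed with a half twist. The twist is the transposition on $\End V$, so
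\[ \pm A(K_{3,3})=\sum_\ell(-1)^\ell(2\ell+1)R_\ell^3=\sum_\ell\frac{(-1)^\ell p_\ell^3}{\sqrt{2\ell+1}}. \]
By Lemma \ref{l:wkb}, the terms with $\ell\leq N^{2/3}$ or $\ell>\ell_0$ have absolute sum $O(N^{1/3})$.

The other terms split into parts with phases $\pm(\pi\ell+\Phi_\ell)$ and $\pm(\pi\ell+3\Phi_\ell)$. The derivatives $\pi+\theta$ and $\pi+3\theta$ can meet $2\pi\mathbb Z$ only at $\theta=\pi/3$ and $\theta=\pi$. By \eqref{e:theta}, a left block with $M$ at least of order $N^{2/3}$ contributes
\[ O\bigl(M^{-1/2}(N/M)^2\bigr), \]
and a right block contributes
\[ O\bigl(N^{-1/2}(N/M)^{3/4}(N/M)^{1/2}\bigr). \]
Each of these geometric series has sum $O(N^{1/3})$. Hence $A(K_{3,3})=O(N^{1/3})$.

\subsection{Proof of Theorem \ref{t:main}}

The three asymptotic formulae have just been proved. Since $|A(\Gamma)|\leq N$ always, any finite number of values of $j$ can be absorbed into the constant $C$.

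Let $\Gamma$ be non-melonic, and delete bubbles until none is left. This does not change $|A|$, and the resulting graph is not $\Theta$. If it is prime and is neither $K_4$ nor $K_{3,3}$, then Proposition \ref{p:prime}, with \eqref{e:tri} and \eqref{e:Q}, gives $|A|=O(\log N)$ with an absolute constant. Together with the estimates for $K_4$ and $K_{3,3}$, this shows that every prime graph other than $\Theta$ has $|A|=O(\sqrt N)$. If the resulting graph is not prime, Lemma \ref{l:sum} then gives $|A|=O(1)$. This proves both bounds. \qed

\section{Further remarks}

\subsection{Comparison with the Amit--Roginsky estimate}

In the language of \cite{AR,BD}, Theorem \ref{t:main} says that the $3nj$--symbol of every non-melonic graph, with all spins equal, is
\[ O(N^{-n+1-\alpha})\qquad\hbox{with }\alpha=\tfrac12. \]
No larger $\alpha$ works for all graphs.

Consider a field theory with a $V$--valued field, an $O(N)$--invariant quadratic action, and interaction $\frac g6T_{abc}\phi_a\phi_b\phi_c$, where $j$ is even. Suppose it is regularised so that each Feynman integral is finite. By Schur's lemma, the index factor of a two-point diagram is $\delta_{ab}A(\Gamma)/N$, where $\Gamma$ is obtained by joining the two external legs. So at each order in $g$, the two-point function equals the sum of the melonic diagrams up to an error $O(N^{-1/2})$. That sum is the formal solution of the Schwinger--Dyson equation with self-energy $\frac12g^2G(x,y)^2$.

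\begin{rem}
This statement holds order by order. We make no claim about exchanging the large $N$ limit with the sum of the perturbation series.
\end{rem}

\subsection{Questions}

1.\quad The proof of Theorem \ref{t:group} gives no rate. What is the true order of $Q/N$ for a group of higher rank, and how does it depend on the tensor?

2.\quad Is the cube the only prime graph, apart from $\Theta$, $K_4$ and $K_{3,3}$, whose $SO(3)$ amplitude is unbounded?

3.\quad When flat triangles exist, Lemma \ref{l:lower} shows that melonic dominance forces $T$ to be uniformly small on unit product vectors. Does the converse hold?

\begin{thebibliography}{99}

\bibitem{Ab} A.~Abdesselam, {\em On the volume conjecture for classical spin networks}, J. Knot Theory Ramifications 21 (2012).

\bibitem{AR} D.\,J.~Amit and D.\,V.\,I.~Roginsky, {\em Exactly soluble limit of $\phi^3$ field theory with internal Potts symmetry}, J. Phys. A 12 (1979) 689--713.

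\bibitem{BD} D.~Benedetti and N.~Delporte, {\em Remarks on a melonic field theory with cubic interaction}, J. High Energy Phys. 04 (2021) 197.

\bibitem{BLM} A.~Biggs, L.~Lin and J.~Maldacena, {\em A melonic quantum mechanical model without disorder}, preprint (2026).

\bibitem{BMS} M.~Bordemann, E.~Meinrenken and M.~Schlichenmaier, {\em Toeplitz quantization of K\"ahler manifolds and $gl(N)$, $N\to\infty$ limits}, Comm. Math. Phys. 165 (1994) 281--296.

\bibitem{CGW} F.\,R.\,K.~Chung, R.\,L.~Graham and R.\,M.~Wilson, {\em Quasi-random graphs}, Combinatorica 9 (1989) 345--362.

\bibitem{CM} F.~Costantino and J.~March\'e, {\em Generating series and asymptotics of classical spin networks}, J. Eur. Math. Soc. 17 (2015).

\bibitem{FH} S.~Franz and J.~Hertz, {\em Glassy transition and aging in a model without disorder}, Phys. Rev. Lett. 74 (1995) 2114.

\bibitem{GV} S.~Garoufalidis and R.~van der Veen, {\em Asymptotics of classical spin networks}, Geom. Topol. 17 (2013) 1--37.

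\bibitem{Go} W.\,T.~Gowers, {\em Quasirandomness, counting and regularity for $3$--uniform hypergraphs}, Combin. Probab. Comput. 15 (2006) 143--184.

\bibitem{GK} S.\,W.~Graham and G.~Kolesnik, {\em Van der Corput's method of exponential sums}, Cambridge University Press (1991).

\bibitem{LEC} A.~Lempel, S.~Even and I.~Cederbaum, {\em An algorithm for planarity testing of graphs}, in: Theory of Graphs (Rome, 1966), Gordon and Breach (1967) 215--232.

\bibitem{MS} J.\,A.~Mingo and R.~Speicher, {\em Sharp bounds for sums associated to graphs of matrices}, J. Funct. Anal. 262 (2012) 2272--2288.

\bibitem{MW} C.-Y.~Mou and P.\,B.~Weichman, {\em Spherical model for turbulence}, Phys. Rev. Lett. 70 (1993) 1101.

\bibitem{R} J.~Roberts, {\em Classical $6j$--symbols and the tetrahedron}, Geom. Topol. 3 (1999) 21--66.

\bibitem{SG} K.~Schulten and R.\,G.~Gordon, {\em Semiclassical approximations to $3j$-- and $6j$--coefficients for quantum-mechanical coupling of angular momenta}, J. Math. Phys. 16 (1975) 1971--1988.

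\bibitem{TT} C.~Thomassen and B.~Toft, {\em Non-separating induced cycles in graphs}, J. Combin. Theory Ser. B 31 (1981) 199--224.

\bibitem{Tu} G.\,M.~Tuynman, {\em Quantization: towards a comparison between methods}, J. Math. Phys. 28 (1987) 2829--2840.

\bibitem{W} E.\,P.~Wigner, {\em Group theory and its application to the quantum mechanics of atomic spectra}, Academic Press (1959).

\end{thebibliography}

\end{document}
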